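\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\strand}[2]{\draw (#1,-#2)--++(0,-1);}
\newcommand{\crp}[2]{\draw (#1,-#2)--++(1,-1);
  \draw (#1,-#2)++(1,0)--++(-.35,-.35);
  \draw (#1,-#2)++(0,-1)--++(.35,.35);}
\newcommand{\crm}[2]{\draw (#1,-#2)++(1,0)--++(-1,-1);
  \draw (#1,-#2)--++(.35,-.35);
  \draw (#1,-#2)++(1,-1)--++(-.35,.35);}
\newcommand{\Vblock}{\draw (1,0)--(2,-1) (2,0)--(1,-1)
  (3,0)--(4,-1) (4,0)--(3,-1);
  \draw[line width=2.2pt] (1.2,-.5)--(1.8,-.5) (3.5,-.2)--(3.5,-.8);}
\newcommand{\Xblock}[2]{\begin{scope}[shift={(0,-#2)}]
  \strand{1}{0} #1{2}{0} \strand{4}{0}
  #1{1}{1} #1{3}{1}
  \strand{1}{2} #1{2}{2} \strand{4}{2}
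  \end{scope}}

\begin{document}

\title[The eighth Yoshikawa move and linking numbers]{Independence of the eighth Yoshikawa move\\ by a linking number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jab{\l}onowski showed that the eighth Yoshikawa move is independent of the other nine, using groups of auxiliary surface-links. We give a short proof inside the three-space. The other nine moves preserve the property that two different components of a marked graph contain closed paths with non-zero linking number. One eighth move, applied to two separated figure-eight graphs, creates a Hopf link between them. We also deduce that the four band moves form a minimal generating set.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Closed surfaces smoothly embedded in $\mathbb{R}^4$, called surface-links, can be described by marked graph diagrams. Yoshikawa \cite{Yos94} proposed ten types of local moves $\Omega_1,\ldots,\Omega_8,\Omega_4',\Omega_6'$ on these diagrams. They suffice to connect any two diagrams of the same surface-link (\cite{Swe01}, \cite{KeaKur08}).

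A move is \emph{independent} if it cannot be replaced by a finite sequence of moves of the remaining types. Joung, Kim and Lee (\cite{JKL13}, \cite{JKL15}) proved the independence of $\Omega_1,\Omega_2,\Omega_3,\Omega_6,\Omega_6',\Omega_7$, and left the case of $\Omega_8$ open. Jab{\l}onowski \cite{Jab20} settled it, and drew a consequence for the four moves $M_1,\ldots,M_4$ on links with bands. We give new proofs of his two theorems.

\begin{theorem}\label{thm1}
The move $\Omega_8$ is independent. That is, there are two admissible marked graph diagrams which differ by one move $\Omega_8$ and are not related by planar isotopy and moves of the other nine types.
\end{theorem}

\begin{theorem}\label{thm2}
The band moves $M_1,M_2,M_3,M_4$ form a generating set, and no proper subset of them does.
\end{theorem}

The proof in \cite{Jab20} attaches a new surface-link, the mirror cut surface of a twisted diagram, to every orientation of the negative resolution. It checks case by case that nine of the moves preserve the set of groups of these surfaces, and then separates two diagrams by elementary ideals. The later papers \cite{Jab21} and \cite{Jab23} rely on that argument for the corresponding move.

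Our proof looks only at the graph in $\mathbb{R}^3$ and ignores the markers. Six of the nine moves are isotopies of the graph, and the other three exchange one connected piece of it for another inside a ball. None of this affects linking between different components, and the only calculation left is the linking number of the Hopf link. Studying a spatial graph through the links it contains is a classical idea (see \cite{Kau89}). Our invariant is a weak form of Mizusawa's linking numbers for handlebody-links \cite{Miz13}. What we add is its application to $\Omega_8$ and the example.

In Sec.\;\ref{s2} we recall the moves and fix a notation for diagrams. Thm.\;\ref{thm1} is proved in Sec.\;\ref{s3}, and Thm.\;\ref{thm2} in Sec.\;\ref{s4}.

\section{Preliminaries}\label{s2}

A \emph{marked graph diagram} $D$ is a link diagram in which some double points are $4$-valent vertices instead of crossings. Each vertex carries a \emph{marker}, which declares one of its two smoothings positive and the other negative. Smoothing all vertices positively, or all negatively, gives the \emph{resolutions} $L_+(D)$ and $L_-(D)$. The diagram is \emph{admissible} if both are trivial links. It then presents a surface-link, which has a saddle at each vertex and is closed off by disks bounded by the two resolutions.

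We write $G(D)\subset\mathbb{R}^3$ for the spatial graph depicted by $D$, with the markers forgotten. Its connected components may include circles without vertices.

We describe diagrams by braid words, following \cite{Jab13}. On a row of vertical strands, let $c_i^{\pm1}$ be the two crossings of the $i$-th and $(i+1)$-st strands. Let $a_i$ and $b_i$ be a marked vertex in the same place, with a horizontal and a vertical marker respectively. In either resolution, one of $a_i,b_i$ becomes two vertical arcs and the other becomes a cup and a cap. Words are read from top to bottom, and $[w]$ denotes the braid closure of a word $w$. On four strands put
$$V=a_1b_3,\qquad X=c_2c_1c_3c_2 .$$
Thus $V$ consists of two vertices side by side. In $X$ the left pair of strands passes over the right pair, and in $X^{-1}$ it passes under. The Yoshikawa moves, each performed in a disk and in either direction, are the following.

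\begin{itemize}
\item $\Omega_1,\Omega_2,\Omega_3$ are the Reidemeister moves. The moves $\Omega_4,\Omega_4'$ pass a strand over or under a vertex, and $\Omega_5$ turns a vertex over, carrying an adjacent crossing to its opposite side. These six moves are ambient isotopies of $G(D)$.
\item $\Omega_6$ and $\Omega_6'$ replace an arc by an arc with a small loop attached at a marked vertex, with no crossings. The loop becomes a new circle of $L_+(D)$ for $\Omega_6$, and of $L_-(D)$ for $\Omega_6'$.
\item $\Omega_7$ is $a_1b_2\leftrightarrow b_2a_1$ on three strands.
\item $\Omega_8$ is $VX^{-1}\leftrightarrow VX$ on four strands.
\end{itemize}

Nothing below changes if one takes $V=b_1a_3$ instead. Apart from the new trivial circle in $\Omega_6$ and $\Omega_6'$, all moves preserve the link types of both resolutions, so they preserve admissibility. For $\Omega_8$ the reason is that, in either resolution, one pair of strands entering $X^{\pm1}$ is joined into a single arc, which can be pulled off the other pair.

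\section{Independence of the eighth move}\label{s3}

Recall that two disjoint closed paths in $\mathbb{R}^3$, not necessarily simple, have a linking number. It does not change under a homotopy of one path in the complement of the other.

\begin{definition}
A marked graph diagram $D$ is \emph{linked} if there are two closed edge paths, lying in different connected components of $G(D)$, whose linking number is non-zero.
\end{definition}

\begin{proposition}\label{prop1}
Every Yoshikawa move other than $\Omega_8$ takes a linked diagram to a linked diagram.
\end{proposition}

\begin{proof}
This is clear for the six moves which are ambient isotopies of the graph. Let $D'$ be obtained from $D$ by $\Omega_6$, $\Omega_6'$ or $\Omega_7$, in either direction. Then $G(D)$ and $G(D')$ agree outside a ball $U$, and they meet $U$ in two \emph{connected} graphs $T$ and $T'$ with the same endpoints on $\partial U$.

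Let $\alpha,\beta$ be closed paths showing that $D$ is linked. Since $T$ is connected, only one component of $G(D)$ meets $U$. So we may assume that $\beta$ lies in a component $C$ disjoint from $U$, and $C$ is a component of $G(D')$ as well. The path $\alpha$ is not contained in $U$, as it links $\beta$.

Since $T'$ is connected, we can replace each passage of $\alpha$ through $U$ by a path in $T'$ with the same endpoints. This gives a closed path $\alpha'$ in $G(D')\setminus C$. Each replacement is a homotopy inside the ball $U$, which misses $\beta$. Hence $\operatorname{lk}(\alpha',\beta)=\operatorname{lk}(\alpha,\beta)\neq0$, and $D'$ is linked.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.62, line width=0.7pt]
\begin{scope}
  \Vblock \Xblock{\crm}{1} \Xblock{\crp}{4}
  \node[left] at (0.7,-0.5) {$V$};
  \node[left] at (0.7,-2.5) {$X^{-1}$};
  \node[left] at (0.7,-5.5) {$X$};
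  \foreach \k in {1,2,3,4} {\node[below] at (\k,-7) {\small $\k$};}
  \node at (2.5,0.8) {$D_1$};
\end{scope}
\draw[<->] (5.3,-2)--(7.7,-2);
\node[above] at (6.5,-2) {$\Omega_8$};
\begin{scope}[shift={(8,0)}]
  \Vblock \Xblock{\crp}{1} \Xblock{\crp}{4}
  \node[right] at (4.3,-0.5) {$V$};
  \node[right] at (4.3,-2.5) {$X$};
  \node[right] at (4.3,-5.5) {$X$};
  \foreach \k in {1,2,3,4} {\node[below] at (\k,-7) {\small $\k$};}
  \node at (2.5,0.8) {$D_2$};
\end{scope}
\end{tikzpicture}
\caption{The words whose braid closures are $D_1$ and $D_2$.\label{fig1}}
\end{center}
\end{figure}

\begin{proof}[Proof of Thm.\;\ref{thm1}]
Consider the diagrams of Fig.\;\ref{fig1},
$$D_1=[VX^{-1}X],\qquad D_2=[VXX].$$
They differ by one move $\Omega_8$.

Four moves $\Omega_2$ turn $D_1$ into $[V]$, a diagram without crossings. Hence $D_1$ is admissible and not linked. It follows that $D_2$ is admissible too.

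The braid $XX$ is pure. So in $G(D_2)$ its strands $1,2$ close up to two loops at the first vertex, and its strands $3,4$ close up to two loops at the second vertex. These two figure-eights are the components of $G(D_2)$. Strands $1$ and $3$ cross once in each copy of $X$, with the same sign, so their loops form a Hopf link. Thus $D_2$ is linked.

By Prop.\;\ref{prop1}, the other nine moves cannot take $D_2$ to $D_1$.
\end{proof}

\begin{remark}
The diagrams $D_1,D_2$ present two unknotted, unlinked spheres, so the proof also applies to the oriented moves of \cite{JKL15}. Direct strands $1,3$ downwards and strands $2,4$ upwards. Then the edges at each vertex point alternately in and out, as an orientation requires. Reversing either component or both gives all the other orientations of the move $\Omega_8$. Prop.\;\ref{prop1} ignores orientations, so no oriented version of $\Omega_8$ follows from oriented moves of the other nine types.
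\end{remark}

\section{Minimality of the set of band moves}\label{s4}

A \emph{link with bands} is a link $L\subset\mathbb{R}^3$ together with finitely many disjoint bands, each meeting $L$ exactly in its two ends. We consider those for which $L$ and the result of surgery on all the bands are trivial links, and we regard them up to isotopy in $\mathbb{R}^3$. Shrinking each band to a marked vertex gives an admissible diagram $D$ with $L_-(D)=L$, and every admissible diagram arises in this way.

Under this correspondence, isotopy is generated by $\Omega_1,\ldots,\Omega_5,\Omega_4'$. The cup move $M_1$, the cap move $M_2$, the band-slide $M_3$ and the band-pass $M_4$ are the band forms of $\Omega_6'$, $\Omega_6$, $\Omega_7$ and $\Omega_8$, in this order. The theorem of Swenton and Kearton--Kurlin (\cite{Swe01}, \cite{KeaKur08}) states that two links with bands present equivalent surface-links if and only if they are related by isotopy and the moves $M_1,\ldots,M_4$. This is the meaning of \emph{generating} in Thm.\;\ref{thm2}.

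For $M_1,M_2,M_3$ we use known counts of components (see \cite{JKL15}, \cite{Jab21}), and include the short arguments for completeness.

\begin{proof}[Proof of Thm.\;\ref{thm2}]
By the theorem just quoted, it remains to show that each of $\Omega_6',\Omega_6,\Omega_7,\Omega_8$ is independent. For $\Omega_8$ this is Thm.\;\ref{thm1}.

The number of components of $L_-(D)$ is changed by $\Omega_6'$ and by no other move. The same holds for $L_+(D)$ and $\Omega_6$. Applying these two moves to a round circle shows that both are independent.

Finally, let $s(D)$ be the number of closed curves traced in $D$ by going straight ahead at every crossing and every vertex. On these curves, $\Omega_1,\ldots,\Omega_5,\Omega_4'$ act by homotopies, $\Omega_6$ and $\Omega_6'$ add or remove a curl, and $\Omega_8$ does nothing. So only $\Omega_7$ can change $s$. The closures on three strands
$$E_1=[a_1b_2c_2c_1],\qquad E_2=[b_2a_1c_2c_1]$$
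differ by one move $\Omega_7$. Each of their resolutions is a diagram of a knot with two crossings, so both are admissible. The permutation of the first word is the identity and that of the second is a $3$-cycle. Hence $s(E_1)=3$ and $s(E_2)=1$, and $\Omega_7$ is independent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Jab13} M. Jab{\l}onowski, On a surface singular braid monoid, \emph{Topology Appl.} {\bf 160} (2013), 1773--1780.

\bibitem{Jab20} M. Jab{\l}onowski, Independence of Yoshikawa eighth move and a minimal generating set of band moves, \emph{Fund. Math.} {\bf 251} (2020), 183--193; arXiv:1808.07652.

\bibitem{Jab21} M. Jab{\l}onowski, Minimal generating set of planar moves for surfaces embedded in the four-space, arXiv:2005.10677.

\bibitem{Jab23} M. Jab{\l}onowski, Minimal generating sets of moves for surfaces immersed in the four-space, \emph{J. Knot Theory Ramifications} {\bf 32} (2023), 2350071.

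\bibitem{JKL13} Y. Joung, J. Kim and S. Y. Lee, Ideal coset invariants for surface-links in $\mathbb{R}^4$, \emph{J. Knot Theory Ramifications} {\bf 22} (2013), 1350052.

\bibitem{Kau89} L. H. Kauffman, Invariants of graphs in three-space, \emph{Trans. Amer. Math. Soc.} {\bf 311} (1989), 697--710.

\bibitem{KeaKur08} C. Kearton and V. Kurlin, All 2-dimensional links in 4-space live inside a universal 3-dimensional polyhedron, \emph{Algebr. Geom. Topol.} {\bf 8} (2008), 1223--1247.

\bibitem{JKL15} J. Kim, Y. Joung and S. Y. Lee, On generating sets of Yoshikawa moves for marked graph diagrams of surface-links, \emph{J. Knot Theory Ramifications} {\bf 24} (2015), 1550018.

\bibitem{Miz13} A. Mizusawa, Linking numbers for handlebody-links, \emph{Proc. Japan Acad. Ser. A Math. Sci.} {\bf 89} (2013), 60--62.

\bibitem{Swe01} F. J. Swenton, On a calculus for 2-knots and surfaces in 4-space, \emph{J. Knot Theory Ramifications} {\bf 10} (2001), 1133--1141.

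\bibitem{Yos94} K. Yoshikawa, An enumeration of surfaces in four-space, \emph{Osaka J. Math.} {\bf 31} (1994), 497--522.

\end{thebibliography}
\end{document}
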